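\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\numberwithin{equation}{section}
\setlist[enumerate]{nosep,leftmargin=2.4em}
\title{An explicit extension formula for doubling measures\\on planar cusp domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Wang and Wen showed that a doubling measure on a planar cusp extends to a doubling measure on the plane exactly when its axial projection satisfies a potential inequality. We give a short, self-contained proof. The extension is defined by one integral formula, and the doubling property follows from three estimates valid at all scales. No Whitney decomposition, reflection, auxiliary doubling measure or gluing is used. The argument covers Lipschitz widths and, more generally, compact sets with porous boundary. It also yields their comparison of the two measure classes on piecewise $C^1$ Jordan domains with power-comparable or infinitely flat cusps.
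\end{abstract}
\noindent\textbf{Keywords:} doubling measure; extension; cusp; porous boundary; potential inequality.\\
\noindent\textbf{MSC[2020]:} 28A75

\section{Introduction and main results}

A subset of the plane may carry doubling measures that do not come from doubling measures on the plane. The problem of recognizing those that do goes back to Kaufman and Wu~\cite{KW}. Wang and Wen~\cite{WW} recently solved it for cusps of zero interior angle. The purpose of this paper is to give a simpler proof of their criterion.

We regard a measure on $X\subset\R^2$ as a measure on the plane carried by $X$, and write $B(x,r)$ for an open Euclidean disc. A Borel measure $\mu$ on $X$ belongs to $\D(X)$ if, for some constant $D_\mu$,
\[
0<\mu(B(x,2r))\le D_\mu\,\mu(B(x,r))<\infty\qquad(x\in X,\ r>0).
\]
The class of restrictions is $\mathscr R(X)=\{\nu|_X:\nu\in\D(\R^2)\}$. Area is denoted by $\Leb^2$ or $dz$, and we use the convention $1/0=\infty$.

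\subsection{The criterion on a cusp}

Let $f$ be a Lipschitz function on $[0,1]$ with $f(0)=0$ and $f>0$ on $(0,1]$. Put
\[
E_f=\{(t,y):0\le t\le1,\ |y|\le f(t)\},\qquad
\pi(t,y)=t,\qquad I(t,r)=(t-r,t+r)\cap[0,1].
\]
The following result is \cite[Theorem~1.7]{WW}, where it is assumed in addition that $f\in C^1$ and $f'(0)=0$.

\begin{theorem}\label{thm:main}
Let $\mu\in\D(E_f)$. Its projection $\lambda=\pi_\#\mu$ is a doubling measure on $[0,1]$ with $\lambda(\{0\})=0$, and the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu\in\mathscr R(E_f)$.
\item There are $0<\varepsilon<1$, $N\ge2$ and $C<\infty$ such that, for all small $t>0$,
\begin{equation}\label{eq:axial}
\int_{[0,1]}\left(\frac{f(t)}{f(t)+|t-s|}\right)^Nf(s)^{-\varepsilon}\,d\lambda(s)
\le Cf(t)^{-\varepsilon}\lambda(I(t,f(t))).
\end{equation}
\item $\mu=\nu|_{E_f}$ for some $\nu\in\D(\R^2)$ that is absolutely continuous outside $E_f$.
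\end{enumerate}
\end{theorem}

\subsection{Thickness functions and the extension formula}

The proof uses only two geometric properties of $E_f$. For a nonempty compact set $E\subset\R^2$, write $\delta(z)=\dist(z,\partial E)$ for $z\in\R^2$.

\begin{definition}\label{def:thick}
The boundary $\partial E$ is \emph{porous} if, for some $0<\kappa<1$,
\begin{enumerate}
\item[(P)] every disc $B(x,r)$ contains a disc of radius $\kappa r$ on which $\delta>\kappa r$.
\end{enumerate}
We call the smaller disc a \emph{hole}. A \emph{thickness function} for $E$ is a Lipschitz function $\rho\not\equiv0$ on $E$ such that $\rho\ge\delta$ and, for some $0<\kappa<1$,
\begin{enumerate}
\item[(T)] $E\cap B(a,r)$ contains a disc of radius $\kappa r$ whenever $a\in E$ and $0<r\le\rho(a)$.
\end{enumerate}
\end{definition}

Both conditions persist when $\kappa$ decreases, so we use one constant for both. On $E_f$ we shall take $\rho=f\circ\pi$. On any $E$ with nonempty interior one may take $\rho=\delta$. Given an exponent $N$, put
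\[
K_{a,r}(p)=\left(\frac r{r+|a-p|}\right)^N.
\]

\begin{theorem}\label{thm:general}
Let $E\subset\R^2$ be compact with porous boundary, let $\rho$ be a thickness function for $E$, and let $\mu\in\D(E)$. Then $\mu\in\mathscr R(E)$ if and only if there are $0<\varepsilon<1$, $N\ge2$ and $C<\infty$ such that
\begin{equation}\label{eq:test}
\int_EK_{a,R}(p)\left(\frac R{\rho(p)}\right)^\varepsilon d\mu(p)\le C\mu(B(a,R))
\qquad(a\in E,\ R=\rho(a)>0).
\end{equation}
If \eqref{eq:test} holds, increase $N$ so that $N\ge3$ and $2^N>D_\mu$, and set
\begin{equation}\label{eq:Phi}
b_p(r)=\min\left\{1,\frac{\delta(p)}r\right\}+\left(\frac r{\rho(p)}\right)^\varepsilon,
\qquad
\Phi(z,r)=\int_EK_{z,r}(p)\,b_p(r)\,d\mu(p).
\end{equation}
Then a doubling extension of $\mu$ is given by
\begin{equation}\label{eq:nu}
d\nu=d\mu+\mathbf 1_{\R^2\setminus E}(z)\,\frac{\Phi(z,\delta(z))}{\delta(z)^2}\,dz.
\end{equation}
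\end{theorem}

\subsection{The two classes on Jordan domains}

A \emph{piecewise $C^1$ Jordan domain} $\Omega$ is a bounded Jordan domain whose boundary consists of finitely many arcs, each regular and $C^1$ up to its endpoints. By a \emph{cusp} we mean a junction of interior angle zero. After a rigid motion, $\overline\Omega$ coincides near a cusp with $\{t\ge0,\ g_-(t)\le y\le g_+(t)\}$, where the functions $g_\pm$ are $C^1$ and $g_\pm(0)=g_\pm'(0)=0$. The \emph{width} of the cusp is $f=(g_+-g_-)/2$. The next statement is also due to Wang and Wen \cite[Theorems~1.2--1.4 and Remark~3.10]{WW}.

\begin{theorem}\label{thm:classes}
Let $\Omega$ be a piecewise $C^1$ Jordan domain.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Omega$ has no cusp, then $\mathscr R(\Omega)=\D(\Omega)$.
\item If $\Omega$ has a cusp, then $\nu|_\Omega\notin\D(\Omega)$ for some absolutely continuous $\nu\in\D(\R^2)$.
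\item If $\mathscr R(\Omega)\cap\D(\Omega)\ne\varnothing$, then for each cusp there are $c>0$ and $M>1$ such that $\max_{[0,r]}f\ge cr^M$ for all small $r$.
\item If the width of each cusp is comparable near $0$ to $t^\alpha$, with $\alpha>1$ depending on the cusp, then $\D(\Omega)\subseteq\mathscr R(\Omega)$ and $\Leb^2|_\Omega\in\D(\Omega)$.
\end{enumerate}
\end{theorem}

For a single cusp with $C^\infty$ arcs, Taylor's theorem now gives the dichotomy of \cite[Theorem~1.5]{WW}. If $f$ vanishes to finite order, (b) and (d) give $\D(\Omega)\subsetneq\mathscr R(\Omega)$. If it vanishes to infinite order, (c) shows that the classes are disjoint. We do not revisit the examples, the variable-power widths or the finite-system criterion of \cite{WW}.

\subsection{Earlier work and outline of the proof}

The proof of the criterion in \cite{WW} has two stages. A positive kernel first lifts $f^{-\varepsilon}\lambda$ to an auxiliary planar doubling measure \cite[Lemma~2.14]{WW}. A replacement argument \cite[Lemma~2.13]{WW} then sorts the exterior Whitney squares into four kinds, assigns mass to each kind by a different rule, and checks the interfaces and the several ranges of centers and radii.

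The kernel and the second term of $b_p$ are taken from their first stage. The new ingredient is the first term of $b_p$, which makes the second stage unnecessary. It is bounded below on the middle half of an interior disc of radius comparable to $r$, so it supplies the mass that a reflection would supply. Its integral against $dr/r$ over $r\ge\delta(p)$ is at most $1$, which takes the place of a bounded-overlap argument. As a result, $\nu(B(x,r))$ is comparable to $\Phi(x,r)$ on every disc whose fourfold dilate meets $E$, and $\Phi$ is doubling by inspection.

Densities of the form ``mass at the scale of the distance to $E$, divided by volume'' are familiar from Whitney-type constructions; compare \cite{WWW}. On the line, Wang and Wen \cite[Theorem~2.2]{WW2} use one to obtain extensions whose ball masses are comparable to those of $\mu$. The extra power $\varepsilon$ in the criterion is reminiscent of Wolff's extension theorem for Muckenhoupt weights; see \cite{KM}. Power decay of a doubling measure near a porous set, which gives necessity, is well known (see, for example, \cite{JJKRRS}), and we include a proof. The covering argument for $\lambda$ and the strategies for Theorem~\ref{thm:classes} are adapted from \cite{WW}. No result of these papers is used without proof.

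Section~2 contains the estimates. Theorems~\ref{thm:general} and~\ref{thm:main} are proved in Sections~3.1 and~3.2, and Theorem~\ref{thm:classes} is deduced in Section~3.3.

\section{Main lemmas}

The constants in $\lesssim$ and $\asymp$ may depend on the fixed sets, functions, measures and exponents, but never on points or radii.

\subsection{Doubling measures near a porous boundary}

Let $m\in\D(X)$ and $2^N>D_m$. Iterating the doubling inequality shows that discs centered in $X$ have comparable masses if their radii are comparable and their centers are at most a fixed multiple of the radius apart. It also gives, for $a\in X$ and $0<r\le R$,
\begin{equation}\label{eq:standard}
m(B(a,R))\lesssim(R/r)^Nm(B(a,r)),\qquad
\int K_{a,r}\,dm\lesssim m(B(a,r)).
\end{equation}
For the second estimate, the annulus $2^jr\le|a-p|<2^{j+1}r$ contributes at most $2^{-jN}D_m^{j+1}m(B(a,r))$, and these terms are summable over $j\ge0$.

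\begin{lemma}\label{lem:decay}
Let $\partial E$ be porous, $\nu\in\D(\R^2)$ and $2^N>D_\nu$. Then $\nu(\partial E)=0$, and for some $0<\varepsilon<1$,
\[
\int K_{a,r}\,(r/\delta)^\varepsilon\,d\nu\lesssim\nu(B(a,r))\qquad(a\in\R^2,\ r>0).
\]
\end{lemma}
\begin{proof}
Put $g(h)=\int_{\{\delta\le h\}}K_{a,r}\,d\nu$, which is finite by \eqref{eq:standard}. For $0<h\le r$, tile the plane by half-open squares $Q$ of side $2h$. Each contains a hole $H_Q$ of radius $\kappa h$. We have $\nu(Q)\lesssim\nu(H_Q)$, and $K_{a,r}$ varies on $Q$ by a factor of at most $4^N$. If $Q$ meets $\{\delta\le h\}$, then $\kappa h<\delta\le4h$ on $H_Q$. Summing over these squares gives
\[
g(\kappa h)\le g(h)\le C_0\big(g(4h)-g(\kappa h)\big),
\]
with $C_0$ independent of $a,r,h$. Thus $g(\kappa h)\le\theta g(4h)$, where $\theta=C_0/(1+C_0)<1$. With $\tau=\kappa/4$ we obtain $g(\tau^jr)\le\theta^jg(r)$ for $j\ge0$. In particular $\nu(\partial E)=0$. Choose $0<\varepsilon<1$ with $\theta<\tau^\varepsilon$. Splitting according to the size of $\delta$,
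\[
\int K_{a,r}\,(r/\delta)^\varepsilon\,d\nu
\le\Big(1+\sum_{j\ge0}\tau^{-(j+1)\varepsilon}\theta^j\Big)\int K_{a,r}\,d\nu
\lesssim\nu(B(a,r)).\qedhere
\]
\end{proof}

\subsection{Three estimates for the extension}

In this subsection $E$, $\rho$ and $\mu$ are as in Theorem~\ref{thm:general}, and $L\ge1$ is a Lipschitz constant for $\rho$. We assume \eqref{eq:test}. Increasing $N$ decreases the kernel, so we may assume that $N\ge3$ and $2^N>D_\mu$.

Each kernel $K_{a,R}$ has a positive lower bound on $E$, so one instance of \eqref{eq:test} gives $\int\rho^{-\varepsilon}d\mu<\infty$. Hence $\Phi$ is finite, positive and continuous. Comparing the integrands in \eqref{eq:Phi} pointwise, we see that
\begin{equation}\label{eq:regular}
\Phi(z,r)\asymp\Phi(z',r')\qquad\text{if }r\asymp r'\text{ and }|z-z'|\lesssim r.
\end{equation}

\begin{lemma}\label{lem:lower}
If $a\in E$ and $r>0$, then $\mu(B(a,r))\lesssim\Phi(a,r)$.
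\end{lemma}
\begin{proof}
On $B(a,r)$ we have $K_{a,r}\ge2^{-N}$. If $\rho(a)\le r$, then $\rho\le(1+L)r$ on $E\cap B(a,r)$, so the second term of $b_p(r)$ is bounded below there. If $\rho(a)>r$, then (T) gives a disc $B(a',\kappa r)\subset E\cap B(a,r)$. The first term of $b_p(r)$ is at least $\kappa/2$ on $B(a',\kappa r/2)$, and this disc has $\mu$-mass comparable to $\mu(B(a,r))$.
\end{proof}

\begin{lemma}\label{lem:inside}
If $B(a,r)\subset E$, then $\Phi(a,r)\lesssim\mu(B(a,r))$.
\end{lemma}
\begin{proof}
Put $R=\rho(a)$, so that $r\le\delta(a)\le R$. If $\rho(p)\ge R/2$, then $b_p(r)\le3$. If $\rho(p)<R/2$, then $|a-p|\ge R/(2L)$, and therefore
\[
K_{a,r}(p)\lesssim(r/R)^NK_{a,R}(p),\qquad b_p(r)\le2(R/\rho(p))^\varepsilon.
\]
By \eqref{eq:test} and \eqref{eq:standard},
\[
\Phi(a,r)\lesssim\int K_{a,r}\,d\mu+(r/R)^N\mu(B(a,R))\lesssim\mu(B(a,r)).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:upper}
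If $a\in E$ and $r>0$, then the measure \eqref{eq:nu} satisfies $\nu(B(a,r))\lesssim\Phi(a,r)$.
\end{lemma}
\begin{proof}
Let $U=B(a,r)\setminus E$. By Tonelli's theorem,
\[
\nu(U)\le\int_EJ(p)\,d\mu(p),\qquad
J(p)=\int_U\frac{\delta(z)^{N-2}\,b_p(\delta(z))}{|z-p|^N}\,dz.
\]
The function $s\mapsto s^{N-2}b_p(s)$ is nondecreasing because $N\ge3$. For $z\in U$ and $p\in E$, the segments from $z$ to $a$ and to $p$ meet $\partial E$, so
\[
\delta(z)\le r,\qquad\delta(z)\le|z-p|,\qquad\delta(p)\le|z-p|.
\]

If $|a-p|\ge2r$, replace $\delta(z)$ by $r$. Since $|z-p|\ge(r+|a-p|)/3$, this gives $J(p)\lesssim K_{a,r}(p)b_p(r)$.

If $|a-p|<2r$, replace $\delta(z)$ by $|z-p|$ and use polar coordinates about $p$:
\[
J(p)\lesssim\int_{\delta(p)}^{3r}b_p(s)\,\frac{ds}s
\le1+\frac1\varepsilon\left(\frac{3r}{\rho(p)}\right)^\varepsilon
\lesssim1+K_{a,r}(p)b_p(r).
\]

Integrating in $p$ and adding $\mu(B(a,r))$, we get $\nu(B(a,r))\lesssim\mu(B(a,2r))+\Phi(a,r)$. Doubling of $\mu$ and Lemma~\ref{lem:lower} finish the proof.
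\end{proof}

\subsection{The geometry of a cusp}

\begin{lemma}\label{lem:cusp}
If $\partial E$ is covered by finitely many rotated Lipschitz graphs, then it is porous. In particular $\partial E_f$ is porous. Moreover, $\rho=f\circ\pi$ is a thickness function for $E_f$.
\end{lemma}
\begin{proof}
Consider the graph of an $L$-Lipschitz function on $\R$, with $L\ge1$. One of the points $x\pm(0,r/2)$ is at vertical distance at least $r/2$ from it, and hence at distance at least $r/(4L)$. The disc of radius $r/(8L)$ about that point is a hole in $B(x,r)$ for this graph. For finitely many graphs, choose each hole inside the preceding one.

Now let $L\ge1$ be a Lipschitz constant for $f$. Clearly $\delta(t,y)\le f(t)$ on $E_f$. Given $a=(t,y)\in E_f$ and $0<r\le f(t)$, choose $y'$ with $|y'-y|\le r/2$ and $|y'|\le f(t)-r/2$. Put $\kappa=1/(6L)$. The disc $B((t-\kappa r,y'),\kappa r)$ lies in $B(a,r)$. Since $t\ge r/L$, each of its points $(s,v)$ satisfies $0<s<t$, and
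\[
|v|\le f(t)-r/2+\kappa r\le f(t)-2L\kappa r\le f(s).
\]
So the disc lies in $E_f$, which proves (T).
\end{proof}

\section{Proofs of the theorems}

\subsection{The extension formula}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Necessity.} Let $\mu=\nu|_E$ with $\nu\in\D(\R^2)$. Take $N\ge2$ with $2^N>D_\nu$, and take $\varepsilon$ from Lemma~\ref{lem:decay}. Since $\rho\ge\delta$, that lemma bounds the left side of \eqref{eq:test} by a multiple of $\nu(B(a,R))$. By (T), $E\cap B(a,R)$ contains a disc of radius $\kappa R$, so $\nu(B(a,R))\lesssim\mu(B(a,R))$.

\emph{Sufficiency.} The measure \eqref{eq:nu} restricts to $\mu$ on $E$ and is locally finite by Lemma~\ref{lem:upper}. Fix a disc $B(x,r)$.

If $\dist(x,E)\ge4r$, then \eqref{eq:regular} shows that the density of $\nu$ on $B(x,2r)$ is comparable to its positive value at $x$. Hence $0<\nu(B(x,2r))\lesssim\nu(B(x,r))$.

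Otherwise choose $a\in E$ with $|a-x|<4r$. Lemma~\ref{lem:upper} and \eqref{eq:regular} give
\[
\nu(B(x,2r))\le\nu(B(a,6r))\lesssim\Phi(x,r).
\]
Let $H$ be a hole in $B(x,r)$. Since $H$ is connected and misses $\partial E$, it lies either in $E$ or in its complement. In the first case $\nu(H)\gtrsim\Phi(x,r)$ by Lemma~\ref{lem:inside} and \eqref{eq:regular}. In the second case $\kappa r<\delta<5r$ on $H$. The density of $\nu$ is then comparable to $r^{-2}\Phi(x,r)$ on $H$, and again $\nu(H)\gtrsim\Phi(x,r)$. In both cases $0<\nu(B(x,2r))\lesssim\nu(H)\le\nu(B(x,r))$.
\end{proof}

\subsection{The axial form of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L\ge1$ be a Lipschitz constant for $f$. Given $t\in[0,1]$ and $r>0$, choose a maximal $2r$-separated set $\{p_j\}$ in the section of $E_f$ over $t$. The sets $E_f\cap B(p_j,r)$ are disjoint and lie over $I(t,r)$. The discs $B(p_j,(2L+4)r)$ cover the part of $E_f$ over $I(t,2r)$. Summing the doubling inequality for $\mu$ over $j$ shows that $\lambda$ is doubling. It follows that $\lambda(\{0\})\lesssim\lambda((r/2,r))\to0$ as $r\to0$.

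If \eqref{eq:axial} holds for $0<t<t_0$, then it holds for all $t\in(0,1]$ with a larger $C$. Indeed, one instance gives $\int f^{-\varepsilon}d\lambda<\infty$, which bounds the left side. For $t\ge t_0$ the right side is bounded below, since $f$ has a positive minimum on $[t_0,1]$ and $\lambda$ is doubling.

Finally, let $a=(t,y)$ and $p=(s,v)$ be points of $E_f$, with $R=f(t)>0$. Then
\[
|t-s|\le|a-p|\le(1+L)|t-s|+2R.
\]
Consequently
\[
K_{a,R}(p)\asymp\left(\frac R{R+|t-s|}\right)^N,\qquad
\mu(B(a,R))\le\lambda(I(t,R))\le\mu(B(a,(L+3)R)).
\]
So (ii) is equivalent to the test \eqref{eq:test} for $\rho=f\circ\pi$. By Lemma~\ref{lem:cusp}, Theorem~\ref{thm:general} applies and gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(i) is trivial.
\end{proof}

\subsection{Piecewise smooth Jordan domains}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
Let $E=\overline\Omega$. The curve $\partial E=\partial\Omega$ is porous by Lemma~\ref{lem:cusp}, so $\nu|_\Omega=\nu|_E$ for all $\nu\in\D(\R^2)$ by Lemma~\ref{lem:decay}. A measure carried by $\Omega$ belongs to $\D(\Omega)$ if and only if it belongs to $\D(E)$. To see this, move a center $x\in E$ to $x'\in\Omega$ with $|x-x'|<r/2$, and use $B(x',r/2)\subset B(x,r)$ and $B(x,2r)\subset B(x',3r)$. It is therefore enough to prove each assertion for $E$.

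Near a boundary point that is not a cusp, $E$ coincides with a rotated Lipschitz epigraph or, at an angle of $2\pi$, with a union of two of them. By compactness we obtain the following.
\begin{enumerate}
\item[$(*)$] The conclusion of (T) holds, with a uniform $\kappa$, for $a\in E$ outside any fixed neighborhood of the cusps and for $r$ in any bounded range.
\end{enumerate}

\emph{Part} (a). By $(*)$, the constant $\rho=\diam E$ is a thickness function. The test \eqref{eq:test} reduces to \eqref{eq:standard}, so $\D(E)\subseteq\mathscr R(E)$. Conversely, for $\nu\in\D(\R^2)$ and $a\in E$, (T) gives $\nu(B(a,2r))\lesssim\nu(E\cap B(a,r))$ when $r\le\diam E$. Larger discs contain $E$.

\emph{Part} (b). If $\Leb^2|_E$ is not doubling, take $\nu=\Leb^2$. Suppose that it is doubling, and place a cusp at $0$. Put $r_k=4^{-k}$ and
\[
S=\{0\}\cup\bigcup_{k\ge1}\{p\in\partial E:r_k\le|p|\le2r_k\},\qquad
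u=\dist(\cdot,S),\qquad d\nu=u\,dz.
\]
Then $\nu(B(x,r))\asymp r^2(u(x)+r)$. The upper bound is clear, as is the lower bound when $u(x)\ge2r$. When $u(x)<2r$, integrate $u\ge\delta$ over a hole. Hence $\nu\in\D(\R^2)$.

For large $k$, choose $a_k,a_k'\in E$ with $|a_k|=3r_k/2$ and $|a_k'|=3r_k$. Since $f(t)=o(t)$, we have $u=o(r_k)$ uniformly on $E\cap B(a_k,r_k/4)$. On $E\cap B(a_k',r_k/4)$ we have $u\ge r_k/2$. These two sets have comparable areas, so the ratio of their $\nu$-masses tends to zero. Thus $\nu|_E$ is not doubling.

\emph{Part} (c). Let $\mu=\nu|_E\in\D(E)$ with $\nu\in\D(\R^2)$, and place the cusp at $0$. Lemma~\ref{lem:decay} gives $\int\delta^{-\varepsilon}d\mu<\infty$. For small $r$ we have $\delta\le\max_{[0,r]}f$ on $E\cap B(0,r)$. By \eqref{eq:standard}, with $N$ large,
\[
r^N\lesssim\mu(B(0,r))\lesssim\Big(\max_{[0,r]}f\Big)^\varepsilon.
\]
Take $M=N/\varepsilon$.

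\emph{Part} (d). By the proof of (a), we may assume that there is a cusp. Let the cusps be $z_i$, with exponents $\alpha_i$, and put
\[
\rho_i(p)=A|p-z_i|^{\alpha_i},\qquad\rho=\min_i\rho_i.
\]
In the coordinates at a cusp, $\rho(t,y)\asymp f(t)\ge\delta(t,y)$ for small $t$. Hence $\rho\ge\delta$ on $E$ if $A$ is large. The bi-Lipschitz shear $(t,y)\mapsto(t,y-\frac12(g_+(t)+g_-(t)))$ turns the cusp into the model of Lemma~\ref{lem:cusp}, which gives (T) nearby after a decrease of $\kappa$. Together with $(*)$, this shows that $\rho$ is a thickness function.

Let $\mu\in\D(E)$, $2^N>D_\mu$, $N\ge2$, and $R=\rho(a)>0$. Since $\rho^{-\varepsilon}\le\sum_i\rho_i^{-\varepsilon}$, it suffices to prove \eqref{eq:test} with $\rho_i(p)$ in place of $\rho(p)$. Put $s=|a-z_i|/2$, so that $R\le\rho_i(a)\lesssim s$. Outside $B(z_i,s)$ we have $R/\rho_i\le2^{\alpha_i}$, and \eqref{eq:standard} applies. For $0<h\le s$, the connected set $E$ contains a point $q$ with $|q-z_i|=3h/4$. Comparing $B(q,h/4)$ with $B(q,2h)$ gives
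\[
\mu(B(z_i,h/2))\le(1-D_\mu^{-3})\,\mu(B(z_i,h)).
\]
Choose $0<\varepsilon<1$ with $2^{\alpha_i\varepsilon}(1-D_\mu^{-3})<1$ for all $i$. Summing over dyadic annuli about $z_i$, we get
\[
\int_{B(z_i,s)}(R/\rho_i)^\varepsilon\,d\mu\lesssim\mu(B(z_i,s))\lesssim(s/R)^N\mu(B(a,R)).
\]
As $K_{a,R}\le(R/s)^N$ on $B(z_i,s)$, the test holds. Theorem~\ref{thm:general} gives $\mu\in\mathscr R(E)$.

It remains to show that area is doubling on $E$. By compactness only small $r$ matter. If $a\in E$ is away from the cusps, or if $a=(t,y)$ is near a cusp and $f(t)>r/4$, then $(*)$ or (T) gives $\Leb^2(E\cap B(a,r))\asymp r^2$, which suffices. If $f(t)\le r/4$, then $B(a,r)$ contains all sections of the cusp over $[t,t+cr]$, for a fixed $c>0$. Therefore
\[
\Leb^2(E\cap B(a,r))\gtrsim r(t+r)^{\alpha_i}\gtrsim\Leb^2(E\cap B(a,2r)).\qedhere
\]
\end{proof}

\end{document}
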